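# Poincaré inequalities on non-self-similar Sierpiński sponges: sharp thresholds in the borderline case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Sierpiński sponge is obtained from a domain in $\mathbb R^d$ by removing, at the $k$-th step, obstacles that are $n_k$ times smaller than their spacing. Eriksson-Bique and Gong proved a $1$-Poincaré inequality when $\sum n_k^{1-d}<\infty$ and the obstacles have small projections. We remove the hypothesis on projections. We then determine, in every dimension, the exact summability condition under which some placement of the obstacles gives a $1$-Poincaré inequality. For nondecreasing $(n_k)$ we do the same for a random placement. In the plane the critical exponents for arbitrary, random and optimal placements are $1$, $4/3$ and $3/2$. For $d\ge4$, positive measure suffices for a suitable placement.

## 1. Introduction

A closed set with empty interior can carry a Poincaré inequality for Lebesgue measure. Mackay, Tyson and Wildrick [10] showed this for the carpets obtained by cutting each square, at step $k$, into $n_k^2$ squares and discarding the central one. Such a carpet satisfies a $p$-Poincaré inequality with $p>1$ exactly when $\sum n_k^{-2}<\infty$. It satisfies a $1$-Poincaré inequality exactly when $\sum n_k^{-1}<\infty$.

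Eriksson-Bique and Gong extended the positive results to all dimensions and to general obstacles, in [6] for $p>1$ and in [7] for $p=1$. For $p>1$ the positions of the obstacles play no role. For $p=1$ their theorem requires the obstacles to line up, and they point to the effect of position as the main difficulty in finding a sharp statement [7, Remark 1.6]. We determine how large this effect can be.

### 1.1. Sponges and the placement of obstacles

Throughout, $d\ge2$, $m=d-1$, and $|E|$ is Lebesgue measure. A compact set $S\subset\mathbb R^d$ *satisfies a $1$-Poincaré inequality* if there are $C,\Lambda$ such that every ball $B=B(x,r)$ with $x\in S$ has $|B\cap S|>0$ and
$$\frac1{|B\cap S|}\int_{B\cap S}|u-u_{B\cap S}|\le \frac{Cr}{|\Lambda B\cap S|}\int_{\Lambda B\cap S}|\nabla u|$$
for all Lipschitz $u$. Given positive integers $\mathbf n=(n_k)$, put $s_0=1$ and $s_k=s_{k-1}/n_k$. The following notions come from [6, 7].

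**Definition 1.1.** A closed set $Y$ is *$A$-uniform* if any $x,y\in Y$ are joined by a curve $\gamma:[0,1]\to Y$ with $\operatorname{diam}\gamma\le A|x-y|$ and
$$\operatorname{dist}(\gamma(t),Y^c)\ge A^{-1}\min\{\operatorname{diam}\gamma|_{[0,t]},\operatorname{diam}\gamma|_{[t,1]}\}.$$
Let $\Omega$ be a compact $A$-uniform set with more than one point. Families $\mathcal R_k$ of open subsets of $\Omega$, the *obstacles of level $k$*, are *uniformly $\mathbf n$-sparse* if there are $L\geq 1$ and $\delta\in(0,1)$ such that each $R\in\mathcal R_k$ satisfies:

1. $\partial R$ is connected and $\mathbb R^d\setminus R$ is $A$-uniform;
2. $\operatorname{diam}R\le Ls_k$;
3. $R$ has distance at least $\delta s_{k-1}$ from $\Omega^c$ and from every other obstacle of level at most $k$.

The associated *sponge* is $S=\Omega\setminus\bigcup_k\bigcup_{R\in\mathcal R_k}R$.

**Theorem 1.2.** *If $\sum n_k^{1-d}<\infty$, the sponge of every uniformly $\mathbf n$-sparse collection satisfies a $1$-Poincaré inequality.*

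To discuss sharpness, obstacles must actually be present at every location and level.

**Definition 1.3.** Let $n_k\ge3$. For each $k$ and each cube $T$ of the grid $s_{k-1}\mathbb Z^d$, choose one cube of the grid $s_k\mathbb Z^d$ inside the concentric cube $\frac12T$. Removing the interiors of all chosen cubes from $[0,1]^d$ gives a *cubical $\mathbf n$-sponge*. It is *random* if the choices are independent and uniform.

The chosen cubes in $[0,1]^d$ that lie in no earlier chosen cube form a uniformly sparse collection. Define

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| $\Psi_d(n)$ | $n^{-4/3}$ | $n^{-3}\sqrt{\log n}$ | $n^{-d}$ |
| $\Phi_d(n)$ | $n^{-3/2}$ | $n^{-3}\sqrt{\log n}$ | $n^{-d}$ |

**Theorem 1.4.** *Let $n_k\ge 3$ for all $k$.*

*(a) Every cubical $\mathbf n$-sponge satisfies a $1$-Poincaré inequality if and only if $\sum n_k^{1-d}<\infty$.*

*(b) Some cubical $\mathbf n$-sponge satisfies one if and only if $\sum\Phi_d(n_k)<\infty$.*

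*(c) The random sponge almost surely fails to satisfy one if $\sum\Psi_d(n_k)=\infty$. It almost surely satisfies one if $\sum\Psi_d(n_k)<\infty$ and $\mathbf n$ is nondecreasing.*

The necessity in (b) holds far beyond the cubical model.

**Theorem 1.5.** *Let $n_k\ge2$ and let $S\subset\mathbb R^d$ be compact and nonempty. Suppose that, for some $L$ and all $k$, every ball of radius $Ls_{k-1}$ contains a ball of radius $s_k/L$ disjoint from $S$. If $S$ satisfies a $1$-Poincaré inequality, then $\sum\Phi_d(n_k)<\infty$.*

**Remark 1.6 (Previous results).** Theorem 1.2 is [7, Theorem 1.3] without the assumption of *small projections*. That assumption asks that, in $d$ independent directions, the level-$k$ obstacles in a ball of radius $r\ge s_{k-1}$ cast a shadow of measure at most $L(r/n_k)^{d-1}$. The ball may contain about $(r/s_{k-1})^d$ obstacles, so this forces them into rows. The converse in Theorem 1.4(a) is the known example of aligned obstacles [10, Proposition 4.1].

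The exponent $4/3$ also governs first-passage percolation among a single generation of small Poisson discs; see Basdevant, Gouéré and Théret [1]. García-Bravo and Rajala [8] recently proved that, for the fat carpets of [10], the $1$-Poincaré inequality is equivalent to the $W^{1,1}$-extension property.

**Remark 1.7 (Scope).** Parts (a) and (b) of Theorem 1.4 decide, for every sequence, whether the inequality holds for all, some or none of the placements. We do not give a necessary and sufficient condition for an individual placement.

### 1.2. Testing on Lipschitz graphs

Our substitute for projections is a counting condition. For $K\ge1$ put
$$\theta_K(r)=\sup_{\Gamma,x}\ r^{-m}\sum_{k:\,s_{k-1}\le r}s_k^m\,\#\{R\in\mathcal R_k:\operatorname{dist}(R,\Gamma\cap B(x,r))\le Ks_k\},$$
where $\Gamma$ ranges over $1$-Lipschitz graphs over arbitrary hyperplanes. Call the collection *thin* if $\theta_K(r)\to0$ as $r\to0$, for each $K$.

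**Theorem 1.8.** *If $\sum n_k^{-d}<\infty$, the sponge of every thin, uniformly $\mathbf n$-sparse collection satisfies a $1$-Poincaré inequality.*

The proof is an induction on scales. Isoperimetry at small scales makes a minimal separating surface uniformly rectifiable. Thinness then shows that little of this surface is lost in obstacles, which gives isoperimetry at the next scale with the same constant. The link between minimizers and uniform rectifiability is due to David and Semmes [5].

### 1.3. Outline

Section 2 contains preliminaries, and Section 3 reduces the problem to balls that meet only tiny obstacles. Section 4 proves Theorems 1.8 and 1.2. Section 5 proves sufficiency in Theorem 1.4(c), and in (b) for $d\ge3$. Section 6 proves Theorem 1.5 and necessity in (b) and (c). Section 7 proves sufficiency in (b) for $d=2$. Appendix A completes (a).

## 2. Preliminaries

**Notational convention.** In Sections 2–4 we fix a uniformly sparse collection with $\sum n_k^{-d}<\infty$, so that $n_k\to\infty$. A constant is *structural* if it depends only on $d,A,L,\delta$. We fix $N$, retain only the obstacles of level at most $N$, and write
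$$X=\Omega\setminus\bigcup R,\qquad U=\operatorname{int}\Omega\setminus\bigcup\overline R,\qquad \mu(E)=|E\cap X|.$$
All estimates, including terms $o(\cdot)$ as $r\to0$, are uniform in $N$ and in the location. We use the basic theory of the perimeter $P(E;V)$ as in [11].

### 2.1. Uniform sets and small obstacles

**Lemma 2.1.** *Let $Y$ be $A$-uniform, $x\in Y$, $r<\frac12\operatorname{diam}Y$ and $0<\sigma<\frac12$. Let $G$ be the set of $z\in Y\cap B(x,r)$ with $\operatorname{dist}(z,Y^c)\le\sigma r$.*

*(a) $Y\cap B(x,r)$ contains a ball of radius $r/2A$.*

*(b) $|G|\le Cr^d/\log(1/\sigma)$. In particular $|\partial Y|=0$, and hence $|X\setminus U|=0$.*

*(c) Any two points of $Y\cap B(x,r)\setminus G$ are joined by a curve in $B(x,3Ar)$ at distance at least $\sigma r/2A$ from $Y^c$.*

*Proof.* For (a), follow a uniform curve from $x$ to a point outside $B(x,r)$ until it is at distance $r/2$ from $x$.

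For (b), let $\sigma r\le t\le r$. By (a), each $B(z,t)$ with $z\in G$ contains a ball of radius $t/4A$ in the layer $\{t/4A\le\operatorname{dist}(\cdot,Y^c)\le2t\}$. By a covering argument, this layer has measure at least $c|G|$ in $B(x,2r)$. There are at least $c\log(1/\sigma)$ disjoint such layers.

For (c), use a uniform curve and treat separately its points within $\sigma r/2$ of an endpoint. ∎

**Lemma 2.2.** *(a) For $K\ge1$ and $\beta\le1$, the $Ks_j$-neighborhoods of the obstacles whose level $j$ satisfies $s_j\le\beta r$ cover at most $C_K(\beta^d+o(1))r^d$ of any ball of radius $r$.*

*(b) For $x\in X$ and small $r$ there is an $A$-uniform set $Y\supset X$ such that $Y\cap B(x,10Ar)$ lies in $\Omega$ and meets only obstacles with $s_j=o(r)$. Moreover $\mu(B(x,r))\ge c_0r^d$, with $c_0$ structural.*

*Proof.* In (a), at most $C_K(1+r/s_{j-1})^d$ obstacles of level $j$ matter. They contribute $C_K(s_j^d+r^dn_j^{-d})$, and we sum over $j$.

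For (b), choose $k$ with $s_k\le 100Ar/\delta<s_{k-1}$. The ball $B(x,10Ar)$ meets at most one set among $\Omega^c$ and the obstacles of level at most $k$. Take $Y=\mathbb R^d\setminus R$ if it meets such an obstacle $R$, and $Y=\Omega$ otherwise. The remaining obstacles have $s_j\le s_k/n_{k+1}=o(r)$. The lower bound follows from (a) and Lemma 2.1(a). ∎

### 2.2. Uniform rectifiability

We use known results in the following form.

**Theorem 2.3 (David; David–Semmes).** *Let $Z\subset\mathbb R^d$ be compact. Suppose that for every ball $B=B(y,t)$ with $y\in Z$ and $t\le\operatorname{diam}Z$:*

*(i) $\mathcal H^m(Z\cap B)\le Mt^m$;*

*(ii) some union $V$ of components of $\mathbb R^d\setminus Z$ has $|B\cap V|\ge t^d/M$ and $|B\setminus V|\ge t^d/M$.*

*Then there are $C=C(d,M)$, balls $B(y_i,t_i)$ and $1$-Lipschitz graphs $\Gamma_i$ such that $\sum t_i^m\le C(\operatorname{diam}Z)^m$ and the following holds. For each $y\in Z$ and $0<t\le\operatorname{diam}Z$, some $i$ satisfies $t\le t_i$ and $\operatorname{dist}(y,\Gamma_i\cap B(y_i,t_i))\le Ct$.*

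Indeed, (ii) and the relative isoperimetric inequality make $Z$ Ahlfors regular. Its $\varepsilon t$-neighborhood therefore has measure at most $C\varepsilon t^d$ in $B$. So $B$ contains two balls of comparable radius in different components of $\mathbb R^d\setminus Z$, which is "Condition B". By [2, 3], $Z$ is uniformly rectifiable, and by [4] it has a corona decomposition; see also [9, Lemma 2.1]. The balls $B(y_i,t_i)$ surround the top cubes of the stopping-time regions and the bad cubes. For a bad cube, $\Gamma_i$ is any hyperplane meeting it.

## 3. Isoperimetry on clean balls

This section adapts the choice of a good ball and the iteration of density levels from [7].

A ball $B=B(z,t)$ is *$\beta$-clean* if $100B\subset\Omega$ and every obstacle meeting $100B$ has $s_j\le\beta t$. A set $E$ *$\tau$-splits* $B$ if $\mu(B\cap E)$ and $\mu(B\setminus E)$ are both at least $\tau t^d$.

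Put $\Lambda=9A$. A measurable set $E$ and a Borel measure $\nu$ *satisfy $I(M,\rho)$* if
$$\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Mr\,\nu(\Lambda B)$$
for all $B=B(x,r)$ with $x\in X$ and $r\le\rho$.

**Lemma 3.1.** *There are structural constants $\tau,C_0$ such that the following holds for each $\beta>0$ and all $\rho\le\rho(\beta)$. Suppose $\nu(100B)\ge\kappa t^m$ for every $\beta$-clean ball $B$ of radius $t\le\rho/2$ that is $\tau$-split by $E$. Then $E$ and $\nu$ satisfy $I(C_0/\kappa,\rho)$.*

*Proof.* Put $\tau_0=2^{-d-1}c_0$. We first show that
$$\nu(B(x,4Ar))\ge c\kappa r^m\quad\text{if } x\in X,\ r\le2\rho\ \text{ and $E$ $\tau_0$-splits }B(x,r).\tag{3.1}$$

Take $Y$ from Lemma 2.2. Choose a structural $\sigma$ with $|G|\le\tau_0r^d/2$ in Lemma 2.1, and put $t=\sigma r/400A$. Cover $Y\cap B(x,r)\setminus G$ by $C(r/t)^d$ balls of radius $t$ centered in that set. For a small structural $\tau$, two of the centers satisfy
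$$\mu(B(z_1,t)\cap E)\ge\tau t^d,\qquad \mu(B(z_2,t)\setminus E)\ge\tau t^d.$$

Join them as in Lemma 2.1(c). For $z$ on this curve, $B(z,100t)\subset Y\cap B(x,4Ar)$. When $\rho$ is small, Lemma 2.2 shows that $B(z,t)$ is $\beta$-clean and has $\mu$-measure at least $2\tau t^d$. Thus one of the two displayed inequalities holds at each point of the curve. By connectedness both hold at some point, and (3.1) follows.

Now let $B=B(x,r)$ with $x\in X$ and $r\le\rho$. By symmetry assume $\mu(B\cap E)\le\mu(B\setminus E)$. For $\mu$-almost every $z\in B\cap E$, the ratio $\mu(B(z,t)\setminus E)/t^d$ tends to $0$ with $t$, and it is at least $\tau_0$ at $t=2r$. So it equals $\tau_0$ at some $t_z\le2r$, and then $E$ $\tau_0$-splits $B(z,t_z)$. Apply the $5r$-covering lemma to the balls $B(z,4At_z)$. By (3.1),
$$\mu(B\cap E)\le C\sum_i t_{z_i}^d\le C\kappa^{-1}r\,\nu(\Lambda B).\qquad∎$$

**Lemma 3.2.** *Let $M,\rho$ be independent of $N$. Suppose that for every smooth $u$ and every regular value $s$, the set $\{u>s\}$ and the measure $\mathcal H^m|_{X\cap\{u=s\}}$ satisfy $I(M,\rho)$. Then $S$ satisfies a $1$-Poincaré inequality.*

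*Proof.* Integrate in $s$. By Sard's theorem and the coarea formula,
$$\inf_c\int_{B\cap X}|u-c|\le Mr\int_{\Lambda B\cap X}|\nabla u|\qquad(r\le\rho).$$
Let $N\to\infty$, and approximate Lipschitz functions by mollification. Together with Lemma 2.2(b), this gives the inequality on small balls.

Each $X$ is connected because the boundaries $\partial R$ are, so the nested intersection $S$ is connected. Chaining a finite cover by small balls gives $\int_S|u-u_S|\le C\int_S|\nabla u|$. This handles large balls after increasing the dilation constant. ∎

## 4. Proof of Theorems 1.8 and 1.2

Assume that the collection is thin. Write $\nu_E=P(E;\,\cdot\cap U)$. Say that $X$ satisfies $I(M,\rho)$ if every pair $(E,\nu_E)$ does.

**Proposition 4.1.** *There is a structural $\kappa>0$ such that for each $M$ there are $\beta,r_1>0$ with the following property. Let $B_0=B(z,t_0)$ be $\beta$-clean with $t_0\le r_1$, and suppose that $X$ satisfies $I(M,t_0)$. If $E_0$ $\tau$-splits $B_0$, then $\nu_{E_0}(100B_0)\ge\kappa t_0^m$.*

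*Proof.* Suppose that $\nu_{E_0}(100B_0)<\kappa t_0^m$. The small structural constants $\kappa$ and $\eta$ are fixed in Step IV. Given these and $M$, we choose $K$, and then $\beta$ and $r_1$. In Steps I–III, the constants $c,C$ may depend on $M$, but not on $K,\beta,r_1$.

**Step I: A minimizer.** Let $E$ minimize
$$P(E;U\cap100B_0)+t_0^{-1}\mu\big((E\triangle E_0)\cap100B_0\big).$$
Let $\nu=\nu_E|_{100B_0}$ and $\Sigma=\operatorname{supp}\nu$. Then $\nu(100B_0)\le\kappa t_0^m$, and $E$ $(\tau/2)$-splits $B_0$ provided $\kappa\le\tau/2$. We claim that for $y\in\Sigma\cap90B_0$ and $t\le t_0$,
$$ct^m\le\nu(B(y,t))\le Ct^m,\qquad E\text{ $c$-splits }B(y,t).\tag{4.1}$$

Put $v(t)=\mu(E\cap B(y,t))$, which is positive for all $t>0$. Comparison with $E\setminus B(y,t)$ gives $\nu(B(y,t))\le v'(t)+v(t)/t_0$ for almost every $t$. This proves the upper bound.

Next, let $\mu(G)\le ct_0^d$. Cover $X$ by balls of radius $(2\mu(G)/c_0)^{1/d}$ whose $\Lambda$-dilates have bounded overlap. The set $G$ fills at most half of each, so $I(M,t_0)$ gives $\mu(G)^{m/d}\le C\nu_G(\mathbb R^d)$. For $G=E\cap B(y,t)$ this yields
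$$v^{m/d}\le C(2v'+v/t_0).$$
For $t\le ct_0$ the last term is absorbed, and integration gives $v(t)\ge ct^d$. By monotonicity this extends to $t\le t_0$. The same argument applies to the complement of $E$. Finally, $I(M,t_0)$ on $B(y,t/\Lambda)$ gives the lower bound for $\nu$.

In particular $\mathcal H^m|_\Sigma\le C\nu$ in $90B_0$.

**Step II: Closing the surface.** For each obstacle $R$ that meets $90B_0$, of level $j$ say, let $B_R$ be a ball of radius $2Ls_j$ centered on $\partial R$. Call $R$ *cut* if $\nu(\Lambda B_R)>0$. If $R$ is not cut, $I(M,t_0)$ shows that $\chi_E$ is almost everywhere constant on $B_R\cap X$. Extend $\chi_E$ to $R$ by this constant, and call the extended function $\chi$.

For each cut obstacle, of level $j$, take the closed dyadic cubes of side in $[s_j,2s_j)$ that meet its closure. Let $\mathcal Q$ consist of the maximal cubes in this finite family, and let $F$ be their union. Each obstacle gives boundedly many cubes, and each $Q\in\mathcal Q$ lies within $C\ell(Q)$ of $\Sigma$. Up to a null set, $\chi$ is locally constant on $90B_0\setminus(\Sigma\cup F)$. Define the closed set
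$$\Sigma^*=(\Sigma\setminus F)\cup\bigcup_{Q\in\mathcal Q}\partial Q.$$
It meets the interior of no cube of $\mathcal Q$. Let $\Pi(y,t,t')$ be the sum of $\ell(Q)^m$ over the $Q\in\mathcal Q$ that meet $B(y,t)$ and have $\ell(Q)\le t'$.

**Step III: Packing.** We prove that
$$\Pi(y,t,t/K)\le\eta t^m\quad\text{whenever }B(y,40t)\subset80B_0.\tag{4.2}$$

If $r_1$ is small, the cubes meeting $B(y,t)$ with $t/K<\ell(Q)\le t$ all come from a single obstacle. Indeed, two such obstacles would be at least $\delta n_jt/2K$ apart, where $j$ is the larger level. So (4.2) implies $\Pi(y,t,t)\le Ct^m$.

The claim is trivial for $t<s_N$. Assume it for all radii at most $t/2$. Put $B'=B(y,2t)$ and
$$Z=(\Sigma^*\cap B')\cup\partial B'.$$
We verify the hypotheses of Theorem 2.3 at $y'\in Z$ and $t'\le4t$.

Covering $B(y',t')$ by balls of radius $t'/8$, we get $\Pi(y',t',t'/8)\le Ct'^m$ from the inductive hypothesis. Inside $B(y',t')$, the boundaries of the larger dyadic cubes lie in boundedly many hyperplanes. With Step I, this proves (i).

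For (ii), fix a small $\varepsilon$ and distinguish three cases.

- If $B(y',t'/2)$ meets $\partial B'$, take $V=B'$.
- Suppose it does not, but some $Q\in\mathcal Q$ with $\ell(Q)>\varepsilon t'$ meets $B(y',t'/4)$. Then $\partial Q$ meets this ball too, since $y'\notin\operatorname{int}Q$. Take $V=B'\cap\operatorname{int}Q$.
- Otherwise $|F\cap B(y',t'/4)|\le\varepsilon t'\,\Pi(y',t',t'/8)\le C\varepsilon t'^d$, and $y'$ lies within $C\varepsilon t'$ of $\Sigma$. By (4.1), the set $V=\{\chi=1\}\cap B'\setminus(\Sigma\cup F)$ works when $\varepsilon$ is small.

Let $B(y_i,t_i)$ and $\Gamma_i$ be given by Theorem 2.3. A cube $Q$ counted in (4.2) has $\partial Q\subset Z$. Apply the theorem at a point of $\partial Q$ and the scale $K\ell(Q)$. If $Q$ comes from $R\in\mathcal R_j$, we obtain $i$ with
$$Ks_j\le t_i,\qquad \operatorname{dist}(R,\Gamma_i\cap B(y_i,t_i))\le CKs_j.$$

Fix $i$. The obstacles with $s_{j-1}\le t_i$ contribute at most $C\theta_{CK}(t_i)t_i^m$. The others are $\delta t_i$-separated and lie within $Ct_i$ of $y_i$. So they are bounded in number and contribute at most $C(t_i/K)^m$. Summing over $i$ gives
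$$\Pi(y,t,t/K)\le C\Big(K^{-m}+\sup_{r\le Cr_1}\theta_{CK}(r)\Big)t^m.$$
Choosing $K$ large and then $r_1$ small proves (4.2).

**Step IV: Conclusion.** Take $\beta\le1/2K$. Then (4.2) applies to all cubes meeting $B_0$, so $|F\cap B_0|\le\eta t_0^d$. The set $\widetilde E=\{\chi=1\}\setminus F$ satisfies
$$P(\widetilde E;B_0)\le\nu(B_0)+2d\eta t_0^m\le(\kappa+2d\eta)t_0^m.$$
Both $\widetilde E$ and its complement have measure at least $(\tau/2-\eta)t_0^d$ in $B_0$. This contradicts the Euclidean relative isoperimetric inequality once $\kappa$ and $\eta$ are small in terms of $\tau$ and $d$. ∎

*Proof of Theorem 1.8.* Decrease $\kappa$ so that the conclusion of Proposition 4.1 holds, by Euclidean isoperimetry, whenever $100B_0\subset U$. Put $M=C_0/\kappa$, and take the corresponding $\beta$ and $r_1$.

If $\beta\rho<s_N$, then a $\beta$-clean ball $B$ of radius at most $\rho$ has $100B\subset U$. So Lemma 3.1 gives $I(M,\rho)$ for all sufficiently small $\rho$. For $\rho\le\min\{r_1,\rho(\beta)\}$, Proposition 4.1 and Lemma 3.1 show that $I(M,\rho/2)$ implies $I(M,\rho)$. Hence $I(M,\rho)$ holds up to a radius independent of $N$, and Lemma 3.2 applies. ∎

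*Proof of Theorem 1.2.* If $s_{k-1}\le r$, the set $\Gamma\cap B(x,r)$ is covered by $C(r/s_{k-1})^m$ balls of radius $s_{k-1}$. By separation,
$$s_k^m\,\#\{R\in\mathcal R_k:\operatorname{dist}(R,\Gamma\cap B(x,r))\le Ks_k\}\le C_Kn_k^{-m}r^m.\tag{4.3}$$
So the collection is thin. ∎

## 5. Random sponges

Here and in Section 6 we need to separate the scales of different levels. Given $J$, call $k>J$ *tame* if $n_k\le n_j^d$ whenever $|j-k|\le J$. For tame $k$,
$$s_{k-J}\ge n_k^{J/d}s_k,\qquad s_{k+J}\le n_k^{-J/d}s_k.\tag{5.1}$$
If $k>J$ is not tame, then $n_k^{-1}<n_j^{-d}$ for one of these $j$. Thus
$$\sum n_k^{-d}<\infty\quad\Longrightarrow\quad\sum_{k\text{ not tame}}n_k^{-1}<\infty.\tag{5.2}$$

Besides the random sponge we use a *periodic* variant. Its level-$k$ choices are independent and uniform within a block of $n_k^{d+4}$ cells per side, and are repeated periodically. In both models, mark a uniformly random point $p$ in each chosen cube, periodically in the second model.

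### 5.1. One level

Fix a level and use units in which $s_{k-1}=1$. Put $n=n_k$, $a=1/n$ and $t=n^{d+3}$. The marked points in the cells meeting a ball $B(z,t)$ are independent, and each has density at most $5^d$ in its cell. Fix any orthonormal coordinates $x=(x',x_d)$, and let $D=B(z',t)\subset\mathbb R^m$.

**Lemma 5.1.** *Given $K\ge1$ and $\eta\in(0,1)$, there is $C_1$ such that for large $n$ the following holds with probability at least $1-\exp(-n^{d+2})$. Let $\ell$ be any affine function of slope at most $2$, and $g$ any $4$-Lipschitz function on $D$. Then the number $q$ of marked points $p\in B(z,t)$ with $|p_d-\ell(p')-g(p')|\le Ka$ satisfies*
$$qa^m\le\eta\int_D|\nabla g|^2+C_1\Psi_d(n)t^m.$$

*Proof.* Constants $C$ depend on $d,K,\eta$. Put $h=n^m\Psi_d(n)$. Thus $h$ equals $a^{1/3}$, $a\sqrt{\log n}$ or $a$ according as $m=1$, $m=2$ or $m\ge3$. A violation has
$$q\ge C_1ht^m,\qquad \eta a^{-m}\int_D|\nabla g|^2\le q.$$
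We may assume that $g$ has mean zero. After replacing $K$ by $K+1$, we may take $\ell$ from a fixed family of $(Ct/a)^d$ functions.

Fix $\ell$, $q$ and horizontal positions $x_1,\dots,x_q\in D$. We bound the volume of the set of possible height vectors $y_i=p_{i,d}-\ell(x_i)$. Let $\lambda_i(g)$ be the mean of $g$ on $D\cap B(x_i,a)$ if $m\ge2$, and $g(x_i)$ if $m=1$. Then $y_i=\lambda_i(g)+\xi_i$ with $|\xi_i|\le K'a$, where $K'=K+5$. So $y$ lies in the linear image of the ball of radius $\sqrt{2q}$ for the Hilbert norm
$$\|(g,\xi)\|^2=\eta a^{-m}\int_D|\nabla g|^2+(K'a)^{-2}|\xi|^2.$$
A Euclidean ball of that radius in $\mathbb R^q$ has volume at most $C^q$. By Hadamard's inequality, the image has volume at most $C^q$ times the product of the norms of the functionals $y_i$.

Let $m\ge2$. Averaging the Riesz potential estimate for a function of mean zero gives
$$|\lambda_i(g)|\le C\int_D(|x-x_i|+a)^{1-m}|\nabla g(x)|\,dx.$$
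The square of the kernel has integral at most $C\log n$ if $m=2$, and at most $Ca^{2-m}$ if $m\ge3$. Hence each $y_i$ has norm at most $Ch$.

Let $m=1$. Order the $x_i$ and use the functionals $y_1,y_2-y_1,\dots,y_q-y_{q-1}$, which preserves volume. Their squared norms sum to at most $C(ta+qa^2)\le Cqh^2$, because $q\ge ht$. By the inequality of arithmetic and geometric means, the product of the norms is at most $(Ch)^q$.

In every dimension the volume is therefore at most $(Ch)^q$. By independence and the density bound, the expected number of violating $q$-element sets is at most
$$\frac{(Cht^m)^q}{q!}\le e^{-2q}$$
if $C_1$ is large. Sum over $\ell$ and $q\ge C_1ht^m$, noting that $ht^m\ge n^{d+2}$. ∎

### 5.2. All levels

**Proposition 5.2.** *If $\sum\Psi_d(n_k)<\infty$, the periodic model is almost surely thin. So is the random sponge if $\mathbf n$ is nondecreasing.*

By Theorem 1.8, this proves sufficiency in Theorem 1.4(c), and in (b) for $d\ge3$.

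*Proof.* Note that $\sum n_k^{-d}<\infty$. Every $1$-Lipschitz graph is contained in a $2$-Lipschitz graph in one of finitely many fixed coordinate systems.

We apply Lemma 5.1 at all points $z\in s_{k-1}\mathbb Z^d$ within a bounded distance of the unit cube. In the periodic model there are at most $n_k^{d(d+4)}$ inequivalent points. If $\mathbf n$ is nondecreasing, then $k\le Cn_k^d$, so the total number of points is at most $Cs_{k-1}^{-d}\le\exp(Cn_k^{d+1})$. By Borel–Cantelli, the conclusion of the lemma almost surely holds at all these points for all large $k$. This is true for each of the coordinate systems and all rational $K,\eta$.

Consider a ball $B(x,r)$ and the graph of a $2$-Lipschitz function $f$. Keeping $f$ unchanged on $B(x',2r)$, we may make it constant outside $B(x',4r)$. Then $\int|\nabla f|^2\le Cr^m$. Let $f_u$ be the Gaussian mollification of $f$ at scale $u$. It is $2$-Lipschitz and satisfies $|f_u-f|\le Cu$ and $|D^2f_u|\le C/u$.

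Take $J=d(2d+8)$ and $u_k=n_k^{2d+8}s_k$. Let $k$ be tame with $s_{k-J}\le r$. By (5.1), $u_k\le s_{k-J}$. On any ball of radius $n_k^{d+3}s_{k-1}$, the function $f_{u_k}$ is within $Cs_k$ of an affine function. So on such a ball
$$f=\ell+g+O(s_k),\qquad g=f_{s_k}-f_{u_k}.$$
Cover $B(x',2r)$ with bounded overlap by balls of one tenth of this radius. The marked points near the graph above one of them lie in a single ball of the kind treated in Lemma 5.1. Summing, we find that level $k$ contributes at most
$$C\eta\int|\nabla(f_{s_k}-f_{u_k})|^2+C_{K,\eta}\Psi_d(n_k)r^m$$
to the sum in the definition of $\theta_K$.

The Fourier multipliers $e^{-s_k^2|\xi|^2}-e^{-u_k^2|\xi|^2}$ lie in $[0,1]$. Their sum is at most $J$, since $u_k\le s_{k-J}$. By Plancherel's theorem, the first terms add up to at most $CJ\eta r^m$. The second terms add up to $o(r^m)$.

There remain the levels that are not tame, and at most $J$ levels with $s_{k-1}\le r<s_{k-J}$. By (4.3) and (5.2) they contribute $o(r^m)$. Hence $\limsup_{r\to0}\theta_K(r)\le CJ\eta$, and $\eta$ is arbitrary. ∎

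## 6. Necessity of the summability conditions

Cubical sponges satisfy the hypothesis of Theorem 1.5. We prove that theorem together with the one remaining negative statement, which concerns the random planar sponge.

**Step I: Positive measure.** We may assume $|S|>0$. Then $n_k\to\infty$, since otherwise $S$ has no density point. Let $V_k$ be the total volume of the cubes of the grid $2Ls_{k-1}\mathbb Z^d$ that meet $S$. These grids are nested, and the hypothesis gives $V_{k+2}\le(1-cn_k^{-d})V_k$ for large $k$. Hence $\sum n_k^{-d}<\infty$. This proves Theorem 1.5 for $d\ge4$.

Now let $d\in\{2,3\}$. Put $\phi=\Phi_d$ in the deterministic case and $\phi=\Psi_2$ in the random planar case. Suppose that $\sum\phi(n_k)=\infty$.

**Step II: One level.** Use units $s_{k-1}=1$, with $n=n_k$ large and $a=1/(Ln)$. In the deterministic case, select a ball $B(p,a)$ disjoint from $S$ within distance $L$ of each point of $10L\mathbb Z^d$. In the random case, take the balls $B(p,a)$ concentric with the chosen squares. Let $H_k$ be the union of these balls, and $H_k'$ the union of the balls $B(p,a/2)$.

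Let $Q$ be a cube of side at least $n$ and $v$ a unit vector. We construct $\psi\in C_c^\infty(\operatorname{int}Q)$, depending only on level $k$, such that $|\psi|\le1$, $|\nabla\psi|+|D^2\psi|\le Cn^2$, and
$$\mathbb E\int_{Q\setminus H_k'}|v+\nabla\psi|\le(1-c\phi(n))|Q|.\tag{6.1}$$

Choose coordinates with $v=e_d$. Put $\rho=1$ in the deterministic case and $\rho=n^{1/3}$ in the random case. Take a smooth cutoff $\zeta$ on $\mathbb R^m$, equal to $1$ on $B(0,a/4)$ and supported in $B(0,\rho)$, with $\int|\nabla\zeta|^2\le C\kappa$. Here $\kappa=1/\rho$ if $m=1$. If $m=2$, a logarithmic cutoff gives $\kappa=1/\log n$.

Put $h=\varepsilon(a^m/\kappa)^{1/2}$ with $\varepsilon$ small and fixed. For large $n$ we have $a\le h\le1$. Take a smooth $\omega$ supported in $[-3h,3h]$ with
$$|\omega|\le h,\qquad \omega'\ge-\tfrac12,\qquad \omega(a/4)-\omega(-a/4)=h.$$
Both functions can be chosen with $j$-th derivatives $O(a^{-j})$ for $j\le2$.

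Let $\psi$ be the sum of the functions $\zeta(x'-p')\omega(x_d-p_d)$ over those $p$ whose cylinder $\{|x'-p'|\le\rho,\ |x_d-p_d|\le3h\}$ lies in $\operatorname{int}Q$ and meets no other such cylinder. In the deterministic case there are at least $c|Q|$ such points. In the random case a given cylinder meets another with probability at most $C\rho h\le C\varepsilon$, so the expected number is at least $c|Q|$.

Since $1+\partial_d\psi\ge\frac12$, we have
$$|v+\nabla\psi|\le1+\partial_d\psi+|\nabla'\psi|^2.$$
The term $\partial_d\psi$ has integral zero. Each selected point adds at most $Ch^3\kappa=C\varepsilon^2ha^m$ through the last term. It also removes at least $cha^m$, namely the integral of $|v+\nabla\psi|$ over $\{|x'-p'|\le a/4,\ |x_d-p_d|\le a/4\}\subset H_k'$. In all three cases $ha^m$ is comparable to $\phi(n)$. This proves (6.1).

**Step III: Iteration.** Take $J=d(d+2)$. By (5.2) there are large tame levels $k_1<k_2<\cdots$, spaced at least $2J$ apart, with $\sum\phi(n_{k_i})=\infty$. Put $r_i=s_{k_i-J}$ and $F_i=\mathbb R^d\setminus\bigcup_{l\ge i}H_{k_l}\supset S$. Define
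$$\sigma_i=\sup_{Q,\,|v|=1}\ \mathbb E\,\inf_\psi\frac1{|Q|}\int_{Q\cap F_i}|v+\nabla\psi|\ \le1.$$
Here $Q$ ranges over the grid $r_i\mathbb Z^d$, and $\psi\in C_c^\infty(\operatorname{int}Q)$ satisfies $|\psi|\le r_i$.

Given $Q$ and $v$, take $\psi$ from Step II at level $k_i$, and divide $Q$ into cubes $Q'$ of side $r_{i+1}\le s_{k_i+J}$. By (5.1), $\nabla\psi$ oscillates by at most $n_{k_i}^{-d}$ on each $Q'$. The cubes meeting $H'_{k_i}$ lie in $H_{k_i}$ and contribute nothing.

On each other cube, add a nearly optimal function for $F_{i+1}$ and the value of $v+\nabla\psi$ at its center. The sum is still bounded by $r_i$. In the random case $F_{i+1}$ is independent of level $k_i$. Hence (6.1) gives
$$\sigma_i\le(1-c\phi(n_{k_i}))\sigma_{i+1}+2n_{k_i}^{-d}.$$
Iterating, we obtain $\sigma_i\le2\sum_{l\ge i}n_{k_l}^{-d}\to0$.

Tile a neighborhood of $S$ by cubes of side $r_i$. We obtain smooth functions $u_i$ with $|u_i-x_d|\le r_i$ and $\int_S|\nabla u_i|\to0$. In the random case this holds almost surely along a subsequence. A $1$-Poincaré inequality would make $x_d$ constant almost everywhere on $S$, contradicting $|S|>0$. ∎

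## 7. Optimal placement in the plane

Assume $d=2$ and $\sum n_k^{-3/2}<\infty$. We construct the sponge together with smooth maps $F_k$ of bounded distortion whose derivatives are slightly reduced near the obstacles. The new obstacles are placed on lattices tilted by about $n_k^{-1/2}$ from the principal directions of $DF_{k-1}$.

### 7.1. A tilted lattice

**Lemma 7.1.** *Given $K\ge1$ and $\varepsilon\in(0,1)$, there is $C$ such that the following holds for small $b$. There are a square lattice $\mathcal L$ of spacing at most $1$ and smooth functions $W\ge0$, $\varphi_1$, $\varphi_2$ on $\mathbb R^2$ such that $W\ge Kb$ within distance $b/2$ of $\mathcal L$, and*
$$|\varphi_i|\le Cb^2,\qquad|\nabla\varphi_i|\le Cb,\qquad|D^2\varphi_i|\le C,$$
$$|\partial_i\varphi_i+W|+b|\nabla\varphi_i|+|\nabla\varphi_i|^2\le\varepsilon W+Cb^3.\tag{7.1}$$

*Proof.* Take even, $1$-periodic bump functions $h,g$ with values in $[0,1]$ and $j$-th derivatives $O(b^{-j})$. Modulo $1$, we require that $h=1$ on $[-b,b]$, that $g=1$ on $[-2b,2b]\supset\operatorname{supp}h$, and that $\operatorname{supp}g\subset[-3b,3b]$. Their means $\bar h,\bar g$ are $O(b)$. So are the odd periodic primitives $H,G$ of $h-\bar h$ and $g-\bar g$.

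Let $\lambda$ be a large constant, and put
$$\alpha=\lambda^2b,\qquad s=x_1-\alpha x_2,\qquad t=\alpha x_1+x_2.$$
Let $\mathcal L=\{x:(s,t)\in\mathbb Z^2\}$ and
$$W=Kb\,h(s)h(t)+\lambda^3b^2\big(g(s)+g(t)\big),$$
$$\varphi_1=-Kb\,H(s)h(t)-\lambda b\,G(t)-\lambda^3b^2G(s).$$
Since $\partial_1=\partial_s+\alpha\partial_t$,
$$\partial_1\varphi_1+W=Kb\,\bar h\,h(t)-K\alpha b\,H(s)h'(t)+2\lambda^3b^2\bar g.$$
Also $|\nabla\varphi_1|\le C'(K+\lambda)b\,g(t)+O(b^2)$, where $C'$ denotes an absolute constant. So the left side of (7.1) is at most $C'K^2\lambda^2b^2g(t)+O(b^3)$. This gives (7.1) for $\lambda\ge C'K^2/\varepsilon$. The other bounds are immediate. A quarter turn preserves $W$ and carries $\varphi_1$ to the required $\varphi_2$. ∎

### 7.2. The construction

Put $b_k=\min\{n_{k-1},n_k\}^{-1/2}$, so that $\sum b_k^3<\infty$. The absolute constant $K$ is fixed in Lemma 7.3. Constants $C$ may depend on $K$. Last of all we choose $k_0$ large, and we place the obstacles of level at most $k_0$ arbitrarily.

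For a matrix $A$, let $|A|=\sigma_1\ge\sigma_2$ be its singular values, and put $q(A)=\log(\sigma_1/\sigma_2)$. Start with $F_{k_0}(x)=(e^2x_1,x_2)$. For $k>k_0$ we choose the level-$k$ squares and a map $F_k$ such that, pointwise,
$$|q(DF_k)-2|\le1,\qquad |D^2F_k|\le C_2|DF_k|/s_{k-1},\tag{7.2}$$
$$|F_k-F_{k-1}|\le Cb_k^2s_{k-1}|DF_{k-1}|,\qquad|DF_k-DF_{k-1}|\le Cb_k|DF_{k-1}|,\tag{7.3}$$
$$|DF_k|\le|DF_{k-1}|\exp\big(Cb_k^3-\tfrac K2b_k\mathbf 1_{H_k}\big).\tag{7.4}$$
Here $H_k$ is a union of discs of radius $b_ks_{k-1}/20$, one centered at a point of each chosen square.

Write $b=b_k$ and use units $s_{k-1}=10$. Group the cells into square blocks $T$ with $\lfloor c/(C_2b)\rfloor$ cells per side, where $c$ is a small absolute constant. Let $A_T$ be the value of $DF_{k-1}$ at the center of $T$. Since $s_{k-1}\le b^2s_{k-2}$, the inductive hypothesis (7.2) gives
$$|DF_{k-1}-A_T|\le b|A_T|\quad\text{on }3T.$$

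Apply Lemma 7.1 in the orthonormal frame $e_1,e_2$ of right singular vectors of $A_T$. This gives $\mathcal L_T,W_T,\varphi_{1,T},\varphi_{2,T}$. In each cell of $T$, select a point of $\mathcal L_T$ within distance $1$ of the center, and choose a level-$k$ square containing it. The selected points are the centers of the discs in $H_k$.

Put $(\gamma_{1,T},\gamma_{2,T})=(2,1)$ if $q(A_T)\ge2$, and $(1,2)$ otherwise. Take a cutoff $0\le\zeta_T\le1$, equal to $1$ on $T$ and supported in $3T$, with $j$-th derivatives $O((C_2b)^j)$. Define
$$F_k=F_{k-1}+\sum_TA_T\psi_T,\qquad\psi_T=\zeta_T\sum_{i=1}^2\gamma_{i,T}\,\varphi_{i,T}\,e_i.$$

Then (7.3) holds. The second derivative of the added term is at most $C_3|DF_{k-1}|/s_{k-1}$, with $C_3$ independent of $C_2$ once $b$ is small. So the second part of (7.2) holds with $C_2=2C_3$.

The functions $\log\sigma_i$ are smooth where $q$ lies in a compact subset of $(0,\infty)$. At $A_T$, the derivative of $\log\sigma_i$ in the direction $A_TM$ is $\langle Me_i,e_i\rangle$. By Taylor's formula, with an absolute implied constant,
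$$\log\frac{\sigma_i(DF_k)}{\sigma_i(DF_{k-1})}=\sum_T\Big(\langle D\psi_T\,e_i,e_i\rangle+O\big(b|D\psi_T|+|D\psi_T|^2\big)\Big).$$
The terms containing $\nabla\zeta_T$ are bounded by $Cb^3$. If $\varepsilon$ is a small absolute constant, (7.1) therefore gives
$$\log\frac{\sigma_i(DF_k)}{\sigma_i(DF_{k-1})}=-\sum_T\zeta_TW_T(\gamma_{i,T}+\vartheta_{i,T})+O(b^3),\qquad|\vartheta_{i,T}|\le\tfrac14.$$
The case $i=1$ is (7.4).

Where $q(DF_{k-1})>2+Cb$, every contributing block uses $(2,1)$, so $q$ increases by at most $Cb^3$. Elsewhere (7.3) gives $q(DF_k)\le2+C'b$. The lower bound is symmetric. Thus
$$|q(DF_k)-2|\le C\sup_{j>k_0}b_j+C\sum_{j>k_0}b_j^3\le1,$$
and the induction is complete.

### 7.3. Lengths of curves

Fix $N$ and let $X$ be as in Section 2. Put
$$w_k=\exp\Big(-\frac K2\sum_{k<j\le N}b_j\mathbf 1_{H_j}\Big).$$

**Lemma 7.2.** *Let $k>k_0$ and $s_k\le\rho\le s_{k-1}$. Every rectifiable curve $\gamma$ whose endpoints are at least $\rho$ apart satisfies $\int_\gamma w_k\ge c_1\rho$, where $c_1=e^{-3}/4$.*

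*Proof.* We may assume $k<N$, and that $\gamma$ runs inside a closed disc $\overline B(x,\rho)$ from its center to a boundary point $y$. Put $A=DF_k(x)$. Apply (7.2) at level $k-1$, and then (7.3) and (7.4). On the disc, as $k_0\to\infty$,
$$|DF_k-A|=o(|A|),\qquad|F_N-F_k|=o(|A|s_k),\qquad|DF_N|\le2|A|w_k.$$
Since $\sigma_2(A)\ge e^{-3}|A|$, it follows that
$$\tfrac12e^{-3}|A|\rho\le|F_N(x)-F_N(y)|\le2|A|\int_\gamma w_k.\qquad∎$$

**Lemma 7.3.** *Let $K=640/c_1$. Let $\gamma\subset[0,1]^2$ be a smooth arc or loop of sufficiently small diameter $D$, meeting only obstacles with $s_j\le D/1000$. Then $\mathcal H^1(\gamma\cap X)\ge cD$.*

*Proof.* Choose $k$ with $s_k\le D/1000<s_{k-1}$, and put $\rho=\min\{D,s_{k-1}\}/20$. Then $s_k\le\rho\le s_{k-1}$ and $\rho\ge cD$. Pick $z\in\gamma$, in a level-$k$ obstacle if $\gamma$ meets one. A subarc $\gamma'$ crosses the annulus $\{2\rho\le|x-z|\le4\rho\}$ and meets no obstacle of level at most $k$. We may assume $k<N$, since otherwise $\gamma'\subset X$.

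For $k\le j\le N$, let $Z_j$ be the union of $\gamma'\cap X$ and the boundaries of the obstacles of level greater than $j$ met by $\gamma'$. Put $L_j=\int_{Z_j}w_j\,d\mathcal H^1$. The set $Z_k$ is a continuum of finite length and diameter at least $\rho$. So Lemma 7.2 gives $L_k\ge c_1\rho$. Since $L_N=\mathcal H^1(\gamma'\cap X)$, it suffices to show that $L_{j-1}\le L_j$ for $k<j\le N$.

Each level-$j$ obstacle met by $\gamma'$ adds at most $4s_j$ to $L_{j-1}$. Let $p$ be its lattice point. The continuum $Z_k$ contains an arc crossing the annulus
$$b_js_{j-1}/50<|x-p|<b_js_{j-1}/20.$$
This annulus lies in $H_j$ and misses the closures of all obstacles of level at most $j$, so the arc lies in $Z_j$. By Lemma 7.2 its $w_j$-length is at least $c_1b_js_{j-1}/40$. Replacing $w_j$ by $w_{j-1}$ on it saves at least
$$(1-e^{-Kb_j/2})\,\frac{c_1b_js_{j-1}}{40}\ge\frac{Kc_1}{160}\,b_j^2s_{j-1}\ge4s_j.$$
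The annuli of different level-$j$ obstacles are disjoint, so $L_{j-1}\le L_j$. ∎

*Proof of sufficiency in Theorem 1.4(b) for $d=2$.* Let $u$ be smooth and $s$ a regular value. Put $E=\{u>s\}$ and $\nu=\mathcal H^1|_{X\cap\{u=s\}}$. Let $B$ be a $\beta$-clean ball of radius $t$ that is $\tau$-split by $E$, with $\beta$ and $t$ small. By Lemmas 3.1 and 3.2, it suffices to show that $\nu(100B)\ge ct$.

If a component of $\{u=s\}$ meets $B$ and leaves $2B$, apply Lemma 7.3 to a subarc of diameter at least $t$. Otherwise the components meeting $B$ are finitely many Jordan curves in $2B$. A generic segment between two points of $B$ enclosed by none of them crosses each an even number of times. Such points therefore all lie on the same side of the level set. Hence the enclosed regions cover area at least $\tau t^2$ in $B$.

Discard each loop that meets an obstacle with $s_j$ larger than $1/1000$ of the loop's diameter. By Lemma 2.2(a), the discarded regions cover at most $\tau t^2/2$ of $B$. For the remaining loops $\gamma_i$, Lemma 7.3 gives
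$$\tau t^2/2\le\sum_i(\operatorname{diam}\gamma_i)^2\le4t\sum_i\operatorname{diam}\gamma_i\le Ct\,\nu(2B).\qquad∎$$

## Appendix A. The aligned sponge

We recall the argument of [10, Proposition 4.1], which gives the converse in Theorem 1.4(a). Suppose that $\sum n_k^{1-d}=\infty$, and at each level make the same choice in every cell. We may assume that $|S|>0$.

There are nested intervals $I_k\subset[1/4,3/4]$ of length $s_k$ such that the slab $I_k\times[0,1]^{m}$ passes through chosen cubes of each level $j\le k$. Let $u_k(x_1)$ increase linearly from $0$ to $1$ across $I_k$, and be constant on either side. Then
$$\int_S|\nabla u_k|\le\prod_{j\le k}(1-n_j^{1-d})\to0.$$
On the other hand, $u_k=0$ on $S\cap\{x_1<1/4\}$ and $u_k=1$ on $S\cap\{x_1>3/4\}$, and both sets have positive measure. So the $1$-Poincaré inequality fails. This completes the proof of Theorem 1.4.
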